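\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\title{A short proof of the rank bound for Legendrian webs%
\thanks{Mathematics Subject Classification: 53A60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~S.~Wang proved that the maximum rank of a Legendrian $d$-web in a contact
three manifold is
\[
\rho_d=\frac{(d-1)(d-2)(2d+3)}{6}.
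\]
We give a short, self-contained proof, valid for smooth webs. For the equations
$y''=q$ with $q$ constant, we find bases in which the addition of homogeneous
first integrals is a direct sum of Vandermonde matrices. This yields $\rho_d$
Abelian relations for the webs formed by such equations. Combined with a
weighted Taylor expansion, it also yields the upper bound for every Legendrian
web.
\end{abstract}

%------------------------------------------------------------
\section{Introduction}\label{sec:intro}

An \emph{Abelian relation} of a web is a way of choosing one first integral for
each of its foliations so that the sum is constant. Modulo constants these
relations form a vector space, whose dimension is the \emph{rank} of the web.
Bol bounded the rank of a planar $d$-web by $\frac12(d-1)(d-2)$, \cite{Bol},
and Chern found the corresponding bound for webs of codimension one,
\cite{Ch}. We refer to \cite{PP} for an account of this theory.

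Bol's bound has a short explanation. The lowest order term of an Abelian
relation at a point is a linear relation among the powers $(y-q_ax)^k$, where
$q_1,\dots,q_d$ are the slopes of the leaves at that point. Such relations form
the kernel of a Vandermonde matrix, and the bound is the sum over $k\geq1$ of
the dimensions of these kernels.

A planar web is given locally by first order ODE's. In \cite{Wa}, Wang
introduced the \emph{Legendrian webs}, which are given by second order ODE's up
to contact transformation, and determined their maximum rank. His proof, the
only one known to us, has three parts. He computes the infinite prolongation of
the differential system for Abelian relations and its compatibility equations,
with the help of three filtrations. He classifies the polynomial Abelian
relations of a family of model webs, by an induction with separate even and odd
cases. He then compares the two through an auxiliary truncated system and the
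Frobenius theorem, and so obtains the non-degeneracy of the symbol. He remarks
that a direct proof of this non-degeneracy was not available,
\cite[Section 5.1.2]{Wa}.

The purpose of this paper is to show that the explanation of Bol's bound
carries over to Legendrian webs. The role of the symbol is played by the map
that adds homogeneous first integrals of the model equations, and in suitable
bases this map is a direct sum of ordinary Vandermonde matrices.

\medskip
\noindent\textbf{Main results.}

\smallskip
1. We construct these bases, Lemma \ref{lem:basis}. This determines the
polynomial Abelian relations of the webs $y''=q_a$, where $q_1,\dots,q_d$ are
distinct constants, Proposition \ref{prop:model}.

\smallskip
2. We deduce Wang's theorem, Theorem \ref{thm:main}: for $d\geq3$, the maximum
rank of a Legendrian $d$-web is
\[
\rho_d:=\frac{(d-1)(d-2)(2d+3)}{6}.
\]

\medskip
Several ingredients come from earlier work. The model webs, the grading by
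depth, the first integrals \eqref{eq:uvw} and their products \eqref{eq:e}, and
the resulting $\rho_d$ Abelian relations are all in \cite[Section 4]{Wa}. The
fact that the differential system closes up at depth $2d-4$ is in
\cite[Section 5]{Wa}. Filtering Abelian relations by their order of vanishing
is the classical method; we follow the presentation of Tr\'epreau,
\cite[Section 2]{Tr}, see also \cite[Chapter 2]{PP}. Weighted Taylor
expansions are standard in analysis on the Heisenberg group, \cite{FS}. Abelian
relations are treated as solutions of a closed first order system by H\'enaut
for planar webs, \cite{He}, and by Lehmann for Abelian relations of top degree
of webs of curves, \cite{Le}.

What is new here is part b) of Lemma \ref{lem:basis}. We prove that a certain
set of polynomials is linearly independent by showing that it spans a space of
the right dimension, which is much easier. With this in hand, there is no need
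to compute any prolongation.

\medskip
We work in the real $C^\infty$ category and assume $d\geq3$. No result of
\cite{Wa} is used. Besides linear algebra, we need only the Pfaff--Darboux
theorem, recalled below, and uniqueness for linear ODE's.

%------------------------------------------------------------
\section{Legendrian webs and Abelian relations}\label{sec:web}

\subsection{Legendrian web}

Let $X$ be a three manifold with a \emph{contact structure} $\D$, that is, a
plane field which is locally the kernel of a 1-form $\theta$ with
$\theta\wedge\ed\theta$ nowhere zero.

\begin{definition}
A \emph{Legendrian $d$-web} $\W$ on $X$ consists of $d$ foliations by curves
tangent to $\D$, whose $d$ tangent lines are distinct at every point.
\end{definition}

The Pfaff--Darboux theorem, \cite[Chapter II]{BCG3}, states that every point of
$X$ is the origin of local coordinates $(x,y,p)$ in which
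$\D=\ker(\ed y-p\,\ed x)$. For a constant $c$, the substitution
$(x,y,p)\mapsto(x+cp,\;y+\frac c2p^2,\;p)$ preserves $\ed y-p\,\ed x$. Each
line in $\D$ at the origin is annihilated by $\ed x+c\,\ed p$ for at most one
$c$. We may therefore assume that $\ed x$ is nonzero on all $d$ tangent lines,
throughout a coordinate ball $U$. We call such a $U$ an \emph{adapted ball}.

For a function or a constant $q$, put
\[
V_q=\partial_x+p\,\partial_y+q\,\partial_p .
\]
On an adapted ball the foliations are generated by $V_{q_1},\dots,V_{q_d}$,
where $q_1,\dots,q_d$ are smooth functions with distinct values at every point.
The leaves correspond to the solutions of $y''=q_a(x,y,y')$.

\subsection{Abelian relation}

\begin{definition}
An \emph{Abelian relation} of $\W$ is a tuple $(\Omega_1,\dots,\Omega_d)$ of
closed 1-forms with sum zero, such that $\Omega_a$ vanishes on the leaves of
the $a$-th foliation. The \emph{rank} of $\W$ is the dimension of the vector
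space $\A(\W)$ of Abelian relations.
\end{definition}

On an adapted ball we may write $\Omega_a=\ed h_a$. An Abelian relation is then
a tuple of functions $h=(h_1,\dots,h_d)$, each taken modulo constants, with
\begin{equation}\label{eq:abel}
V_{q_a}h_a=0\quad(1\leq a\leq d),\qquad h_1+\dots+h_d=\text{constant}.
\end{equation}

%------------------------------------------------------------
\section{Model webs of rank $\geq\rho_d$}\label{sec:model}

In this section $q$ and $q_1,\dots,q_d$ are constants.

\subsection{Polynomial first integrals}

Give $x,y,p$ the \emph{depths} $1,2,1$, and let $P_k$ be the span of the
monomials of depth $k$. Then $V_q$ maps $P_k$ to $P_{k-1}$. Set
\[
I_k(q)=\{f\in P_k \mid V_qf=0\}.
\]
The polynomials
\begin{equation}\label{eq:uvw}
u=p-qx,\qquad v=y-px+\tfrac12qx^2,\qquad w=u^2-2qv=p^2-2qy
\end{equation}
have depths $1,2,2$ and are annihilated by $V_q$. Each of them is of degree one
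in $q$.

Fix $k\geq1$, and put $\ell=\lfloor k/2\rfloor$ and
$m=k-\ell+1=\lceil k/2\rceil+1$. For $0\leq j\leq\ell$, the product
$u^{k-2\ell}v^jw^{\ell-j}$ has $m-1$ factors, so we can expand it as
\begin{equation}\label{eq:e}
e_j(q):=u^{k-2\ell}\,v^j\,w^{\ell-j}=\sum_{i=0}^{m-1}q^i\,e_{ij},
\end{equation}
where the $e_{ij}\in P_k$ do not depend on $q$.

\begin{lemma}\label{lem:basis}
\leavevmode
\begin{enumerate}
\item[a)] For every $q$, the $e_j(q)$, $0\leq j\leq\ell$, form a basis of
$I_k(q)$.
\item[b)] The $e_{ij}$, $0\leq i\leq m-1$, $0\leq j\leq\ell$, form a basis of
$P_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $p=u+qx$ and $y=v+ux+\frac12qx^2$, the functions $(x,u,v)$ are
polynomial coordinates, and in them $V_q=\partial_x$. Hence $I_k(q)$ consists
of $u^{k-2\ell}$ times the forms of degree $\ell$ in $u^2$ and $v$. The pairs
$\{u^2,v\}$ and $\{w,v\}$ span the same plane, which gives a).

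b) Counting monomials by their degree in $y$,
\[
\dim P_k=\sum_{j=0}^{\ell}(k-2j+1)=(\ell+1)\,m .
\]
This is the number of the $e_{ij}$, so it suffices to show that their span $S$
is $P_k$. By a), $S$ contains $I_k(q)$ for every $q\in\R$.

Let $0\leq j\leq\ell$, and assume by induction that $S$ contains the monomials
of $P_k$ of degree less than $j$ in $y$. For every $q$, it also contains
\[
u^{k-2j}v^j=(p-qx)^{k-2j}\,y^j+(\text{terms of degree less than $j$ in $y$}),
\]
and therefore $(p-qx)^{k-2j}y^j$. A polynomial in $q$ with all its values in
$S$ has its coefficients in $S$. Up to nonzero factors, the coefficients here
are all the monomials of $P_k$ of degree $j$ in $y$. This completes the
induction.
\end{proof}

\subsection{Polynomial Abelian relations}

For distinct constants $q_1,\dots,q_d$, let $R_k=R_k(q_1,\dots,q_d)$ be the
kernel of the addition map
\begin{equation}\label{eq:add}
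I_k(q_1)\oplus\dots\oplus I_k(q_d)\longrightarrow P_k .
\end{equation}

\begin{proposition}\label{prop:model}
$R_k=0$ for $k>2d-4$, and $\sum_{k=1}^{2d-4}\dim R_k=\rho_d$.
\end{proposition}

\begin{proof}
The map \eqref{eq:add} sends $e_j(q_a)$ to $\sum_i(q_a)^i\,e_{ij}$. By Lemma
\ref{lem:basis}, it is thus the direct sum of $\ell+1$ copies of the
$m\times d$ Vandermonde matrix $\big((q_a)^i\big)$, whose rank is $\min(m,d)$.
Hence
\[
\dim R_k=(\ell+1)\max(d-m,\,0).
\]
If $k>2d-4$, then $m\geq d$ and $R_k=0$. Each value $m\geq2$ arises from
$k=2m-3$ and from $k=2m-2$, for which $\ell+1$ equals $m-1$ and $m$
respectively. Therefore
\[
\sum_{k=1}^{2d-4}\dim R_k=\sum_{m=2}^{d-1}(2m-1)(d-m)
=\sum_{s=2}^{d-1}\sum_{m=2}^{s}(2m-1)=\sum_{s=2}^{d-1}(s^2-1)=\rho_d.
\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lower}
The web $y''=q_a$, with $q_1,\dots,q_d$ distinct constants, has rank at least
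$\rho_d$ on every nonempty open subset of $\R^3$, and as a germ at every point.
\end{corollary}

\begin{proof}
Each $h\in\bigoplus_{k\geq1}R_k$ satisfies \eqref{eq:abel}. Its components are
polynomials without constant term, so $\ed h$ vanishes on a nonempty open set
only if $h=0$.
\end{proof}

%------------------------------------------------------------
\section{The rank bound}\label{sec:bound}

Let $\W$ now be any Legendrian $d$-web, and let $U$ be an adapted ball, so that
the $q_a$ are functions on $U$. We expand an Abelian relation by depth at each
point of $U$. Its lowest term will lie in one of the spaces $R_k$. We then
show that a smooth relation is determined by its terms of depth at most $2d-4$
at a single point.

\subsection{Structure equation}

For $z=(x_0,y_0,p_0)\in U$, the map
\[
\tau_z(x,y,p)=(x_0+x,\;\,y_0+y+p_0x,\;\,p_0+p)
\]
takes the origin to $z$. Given a smooth function $f$ on $U$, let
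$f^{[k]}(z)\in P_k$ be the part of depth $k$ of the Taylor series of
$f\circ\tau_z$ at the origin. Then $f^{[k]}:U\to P_k$ is smooth. Note that
$f^{[0]}(z)=f(z)$, and that $\ed f$ vanishes at $z$ if $f^{[1]}(z)$ and
$f^{[2]}(z)$ do.

For $k\geq1$, define linear maps
\[
L_k(z):P_k^{\oplus d}\to P_{k-1}^{\oplus d}\oplus P_k,\qquad
(g_1,\dots,g_d)\mapsto
\Big(V_{q_1(z)}g_1,\;\dots,\;V_{q_d(z)}g_d,\;\sum_ag_a\Big).
\]
They depend smoothly on $z$, and by definition
$\ker L_k(z)=R_k\big(q_1(z),\dots,q_d(z)\big)$.

\begin{lemma}\label{lem:struct}
There are linear maps $B_{kj}(z)$, smooth in $z$, such that every solution $h$
of \eqref{eq:abel} satisfies
\begin{equation}\label{eq:struct}
L_k(z)\,h^{[k]}(z)=\sum_{j=1}^{k-1}B_{kj}(z)\,h^{[j]}(z),\qquad k\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $\partial_x+p\,\partial_y$ and $\partial_p$ both commute
with composition with $\tau_z$. Thus $h_a\circ\tau_z$ is annihilated by
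$\partial_x+p\,\partial_y+(q_a\circ\tau_z)\,\partial_p$. The part of depth
$k-1$ of this equation is
\[
V_{q_a(z)}\,h_a^{[k]}(z)
=-\sum_{j=1}^{k-1}q_a^{[k-j]}(z)\;\partial_p\,h_a^{[j]}(z).
\]
Also $\sum_ah_a^{[k]}(z)=0$ for $k\geq1$, because $\sum_ah_a$ is constant.
\end{proof}

\subsection{Closing up}

Set $N=2d-4\geq2$.

\begin{lemma}\label{lem:close}
Let $h$ be a solution of \eqref{eq:abel} on $U$. If $h^{[1]},\dots,h^{[N]}$
vanish at one point of $U$, then $\ed h=0$ on $U$.
\end{lemma}

\begin{proof}
Let $J=(h^{[1]},\dots,h^{[N]})$. For $k>N$, Proposition \ref{prop:model} shows
that $L_k(z)$ is injective at every $z\in U$. In fixed bases it therefore has
the smooth left inverse $(L_k^TL_k)^{-1}L_k^T$. Applying this to
\eqref{eq:struct} for $k=N+1$ and then for $k=N+2$, we express $h^{[N+1]}$ and
$h^{[N+2]}$ linearly in terms of $J$, with smooth coefficients.

On the other hand, differentiating $h\circ\tau_z$ with respect to $x_0$, $y_0$,
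$p_0$ has the same effect as applying $\partial_x-p_0\partial_y$,
$\partial_y$, $\partial_p+x\,\partial_y$ respectively. Taking the parts of
depth $k$,
\[
\frac{\partial h^{[k]}}{\partial x_0}
=\partial_xh^{[k+1]}-p_0\,\partial_yh^{[k+2]},\qquad
\frac{\partial h^{[k]}}{\partial y_0}=\partial_yh^{[k+2]},\qquad
\frac{\partial h^{[k]}}{\partial p_0}=(\partial_p+x\,\partial_y)h^{[k+1]}.
\]
It follows that $\ed J=\phi\,J$ for a smooth matrix $\phi$ of 1-forms on $U$.
Along any segment in $U$ this is a homogeneous linear ODE. So if $J$ vanishes
at one point, it vanishes on $U$. In particular $h^{[1]}=h^{[2]}=0$ on $U$, and
$\ed h=0$.
\end{proof}

\subsection{Proof of the bound}

\begin{theorem}[Wang]\label{thm:main}
Let $d\geq3$. Every Legendrian $d$-web on a connected contact three manifold,
and every germ of a Legendrian $d$-web, has rank at most $\rho_d$. Equality
holds for the webs $y''=q_a$ with $q_1,\dots,q_d$ distinct constants.
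\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that $\W$ is given on an adapted ball $U$, and fix
$z\in U$. Filter $\A(\W)$ by the subspaces
\[
\A_k=\{\,h\in\A(\W)\mid h^{[j]}(z)=0\ \text{ for }1\leq j<k\,\}.
\]
Then $\A_1=\A(\W)$, and $\A_{N+1}=0$ by Lemma \ref{lem:close}. For $h\in\A_k$
the right side of \eqref{eq:struct} vanishes at $z$. Hence
$h\mapsto h^{[k]}(z)$ embeds $\A_k/\A_{k+1}$ in $\ker L_k(z)$, and Proposition
\ref{prop:model} gives
\[
\dim\A(\W)\leq\sum_{k=1}^{N}\dim R_k\big(q_1(z),\dots,q_d(z)\big)=\rho_d .
\]

\textbf{Step 2.} Finitely many germs of Abelian relations at a point are
defined on a common adapted ball, so the bound holds for germs. On a connected
manifold, let $O$ be the interior of the zero set of an Abelian relation. By
Lemma \ref{lem:close}, $O$ contains every adapted ball that it meets, so $O$ is
closed as well as open. Restriction to an adapted ball is therefore injective,
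and Step 1 applies. The case of equality is Corollary \ref{cor:lower}.
\end{proof}

%------------------------------------------------------------
\section{Concluding remarks}\label{sec:remarks}

1. Section \ref{sec:model} and Lemma \ref{lem:struct} hold over $\C$ without
change. In the real or complex analytic category, Lemma \ref{lem:close} is
immediate. If $h^{[1]},\dots,h^{[N]}$ vanish at $z$, then \eqref{eq:struct} and
the injectivity of $L_k(z)$ for $k>N$ show that all $h^{[k]}(z)$, $k\geq1$,
vanish. The differential equation for $J$ serves only to exclude nonzero smooth
relations that vanish to infinite order at a point.

\medskip
2. The proof of Proposition \ref{prop:model} shows that $R_k$ is spanned by the
tuples
\[
\big(\lambda_1e_j(q_1),\dots,\lambda_de_j(q_d)\big),\qquad
\sum_a\lambda_a(q_a)^i=0\quad\text{for }0\leq i\leq m-1 .
\]
These are the relations constructed in \cite[Section 4]{Wa}. By Theorem
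\ref{thm:main}, they span all smooth Abelian relations of a model web on a
connected open set.

\medskip
3. Wang asks for an analogous theory of webs tangent to the Cartan distribution
in dimension five, \cite[Section 6]{Wa}. The present proof suggests a concrete
first question. On the nilpotent group which models that distribution, what is
the rank of the addition map \eqref{eq:add} for homogeneous first integrals of
$d$ horizontal left invariant vector fields?

%------------------------------------------------------------
\end{document}
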